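\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand\Eb{{\mathbf E}}
\newcommand\Reals{{\mathbf R}}
\newcommand\Cpx{{\mathbf C}}
\newcommand\Ints{{\mathbf Z}}
\newcommand\Ac{{\mathcal A}}
\newcommand\Fc{{\mathcal F}}
\newcommand\Gc{{\mathcal G}}
\newcommand\Oc{{\mathcal O}}
\newcommand\Tc{{\mathcal T}}
\newcommand\eps{\epsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Singularities and manifold structure of frames]{Singularities and manifold structure of spaces of finite frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

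\begin{abstract}
We study the space of real or complex frames having a prescribed frame operator and prescribed norms. We determine exactly when it is a manifold, and show that otherwise it is not even homotopy equivalent to a closed manifold. In particular, the space of spherical tight frames of $k$ vectors in dimension $n<k$ has the homotopy type of a closed manifold if and only if $k$ and $n$ are relatively prime. We find an analytic normal form and the local cohomology at every frame, and prove that the stratification by orthodecomposability is determined by the topology alone. For spherical tight frames, the orbits of the homeomorphism group correspond to the partitions of the integer $\gcd(k,n)$. The same alternative, manifold or not homotopy equivalent to one, is proved for fusion frames and operator--valued frames with arbitrary prescribed spectra. A nonempty space of tight fusion frames of $k$ subspaces of dimension $m$ is a manifold precisely when $\gcd(km,n)=1$ or $km(n-m)<n^2$.
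\end{abstract}

\maketitle

\section{Introduction}

Let $\Eb$ be $\Reals$ or $\Cpx$. A {\em frame} for $\Eb^n$ is a spanning list $F=(f_1,\ldots,f_k)$, which we regard as an $n\times k$ matrix. Its {\em frame operator} is $FF^*$ and its {\em Gram matrix} is $F^*F$. It is a {\em spherical tight frame} if the $f_i$ are unit vectors and $FF^*$ is scalar, and it is {\em orthodecomposable} if it can be divided into two nonempty, mutually orthogonal sublists. For $k>n$, we write $\Fc^\Eb_{k,n}$ for the space of spherical tight frames and $\Gc^\Eb_{k,n}$ for the space of their Gram matrices.

Dykema and Strawn~\cite{DS} proved that these spaces are real analytic manifolds if $\gcd(k,n)=1$. In general they cut them into manifolds according to how a frame orthodecomposes. Strawn~\cite{St} extended the description of the nonsingular part to arbitrary frame operators and norms. Cahill, Mixon and Strawn~\cite{CMS} settled the question of connectedness. They also asked for the local geometry at the singular points~\cite[Problem 1.5]{CMS}, and whether every orthodecomposable frame is singular~\cite[\S5]{CMS}. Needham and Shonkwiler~\cite{NS1} answered these two questions for complex frames, with any spectrum and norms and in the smooth category: they characterized the smooth frame spaces and showed that the singularities are quadratic cones. More recent work~\cite{BKNS}, \cite{CNS}, \cite{Ma} concerns homotopy groups in low degrees. We know of no earlier description of the real singularities. Moreover, a singular variety may well be a topological manifold, and the results just cited do not decide whether this happens for frames, over either field.

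Our main result (Theorem~\ref{thm:mfld}) is a converse of the theorem of Dykema and Strawn at the level of homotopy types, valid over both fields and for every frame operator and list of norms. If an explicit majorization condition holds, then the frame space is a real analytic manifold. If it fails, then the space violates Poincar\'e duality modulo $2$, so is not homotopy equivalent to any closed manifold. For $\Fc^\Eb_{k,n}$ and $\Gc^\Eb_{k,n}$ the condition is $\gcd(k,n)=1$.

We also describe the singularities. Near any point, a frame space is analytically the product of a Euclidean space and an explicit cone attached to a directed graph (Theorem~\ref{thm:normal}). We compute the local cohomology and deduce that every homeomorphism preserves the stratification by orthodecomposability (Theorems~\ref{thm:loc} and~\ref{thm:intrinsic}). This answers both questions of~\cite{CMS} in the real case. For spherical tight frames we classify the singularities completely (Theorem~\ref{thm:classify}): the homeomorphism group of $\Fc^\Eb_{k,n}$ has one orbit for each partition of the integer $\gcd(k,n)$, and points of different orbits have different local cohomology.

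Finally, we consider lists of self--adjoint operators with prescribed spectra and prescribed sum. These include the fusion frames and operator--valued frames studied in~\cite{NS2}. Without any genericity assumption, each component of such a space is either an analytic manifold or fails Poincar\'e duality (Theorem~\ref{thm:ovf}). In this generality our criterion is phrased in terms of irreducible summands. For tight fusion frames with subspaces of equal dimension we make it numerical (Theorem~\ref{thm:tff}).

Several of our tools are borrowed. The normal form is an explicit version of the one for momentum maps~\cite{AMM} and their real loci~\cite{OS}. The calculation of cohomology adapts Agrachev's method for systems of quadrics~\cite{Ag}. The use of involutions to obstruct duality follows ideas of Bredon~\cite{Br}, Chang and Skjelbred~\cite{CS} and Browder~\cite{Bw}.

In~\S\ref{sec:eqc}, we pass from frames to Gram matrices and define the graph of a frame. The normal form is proved in~\S\ref{sec:normal}, and the local cohomology is found in~\S\ref{sec:loc}. In~\S\ref{sec:mfld}, we decide which frame spaces are manifolds. Spherical tight frames are treated in~\S\ref{sec:stf}, operator--valued frames in~\S\ref{sec:ovf} and tight fusion frames in~\S\ref{sec:tff}.

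\section{Frames with prescribed frame operator and norms}\label{sec:eqc}

Put $\beta=\dim_\Reals\Eb$. We say ``unitary'' in both the real and the complex case, and write $\Oc^\Eb_n$ for the unitary group of $\Eb^n$. Manifolds have no boundary.

Fix $k\ge n$, a positive definite $n\times n$ matrix $S$ over $\Eb$, and numbers $r_1\ge\cdots\ge r_k>0$. Let $\lambda_1\ge\cdots\ge\lambda_k$ be the eigenvalues of $S$ followed by $k-n$ zeros. Set
\[
\Fc=\{F\mid FF^*=S,\ \|f_i\|^2=r_i,\ (1\le i\le k)\},
\]
and let $\Gc$ be the set of self--adjoint $k\times k$ matrices with eigenvalues $\lambda$ and diagonal $r$. The map $\pi(F)=F^*F$, from $\{F\mid FF^*=S\}$ to the self--adjoint matrices with eigenvalues $\lambda$, is an equivariant map of homogeneous $\Oc^\Eb_k$--spaces. Its fibers are the orbits of the free action of
\[
K=\{W\in\Oc^\Eb_n\mid WS=SW\}.
\]
Thus $\pi$ is a real analytic principal $K$--bundle, and $\Fc=\pi^{-1}(\Gc)$. By the Schur--Horn theorem~\cite{Ho}, over either field $\Gc$ is nonempty if and only if
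\begin{equation}\label{eq:maj}
r_1+\cdots+r_p\le\lambda_1+\cdots+\lambda_p,\qquad(1\le p\le k),
\end{equation}
with equality for $p=k$. We write this as $r\prec\lambda$, and assume that it holds.

Let $Q_A$ be the coordinate projection belonging to $A\subseteq\{1,\ldots,k\}$. As in~\cite{DS}, $\sigma_R$ denotes the partition of $\{1,\ldots,k\}$ into the minimal nonempty sets $A$ with $Q_AR=RQ_A$. Let $\sigma_0$ be the partition into intervals obtained by cutting after each $p$ for which~\eqref{eq:maj} is an equality.

For such a $p$, every $R\in\Gc$ maximizes $\Tr(Q_{\{1,\ldots,p\}}R)$ on its unitary orbit. So $R$ commutes with this projection, and its upper block has eigenvalues $\lambda_1,\ldots,\lambda_p$. Therefore $\Gc$ lies in the compact analytic manifold $M$ of self--adjoint matrices that are block diagonal for $\sigma_0$ and have eigenvalues $\lambda_L=(\lambda_i)_{i\in L}$ on each block $L\in\sigma_0$. Taking the diagonal gives a map
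\[
\mu:M\to\Pi=\Big\{r'\in\Reals^k\Bigm|\sum_{i\in L}r'_i=\sum_{i\in L}\lambda_i,\ (L\in\sigma_0)\Big\}
\]
with $\Gc=\mu^{-1}(r)$. Put $N=\dim M-\dim\Pi=\dim M-k+|\sigma_0|$. The next lemma is essentially~\cite[Lemma 4.2]{DS}.

\begin{lemma}\label{lem:reg}
For $R\in M$, the range of $D\mu_R$ consists of the vectors having sum zero on each member of $\sigma_R$. Hence $R$ is a regular point of $\mu$ if and only if $\sigma_R=\sigma_0$.
\end{lemma}
\begin{proof}
A real diagonal matrix $D$ is orthogonal to the range if and only if $\Tr(D[X,R])=\Tr(X[R,D])$ vanishes for all skew--adjoint $X$ that are block diagonal for $\sigma_0$. This says that $[R,D]=0$, that is, $D$ is constant on the members of $\sigma_R$.
\end{proof}

We call $R\in\Gc$, and any frame above it, {\em regular} if $\sigma_R=\sigma_0$ and {\em critical} otherwise.

\begin{defi}\label{def:split}
The pair $(\lambda,r)$ {\em splits} if there are $L\in\sigma_0$ and proper, nonempty subsets $A,B\subset L$ of equal size such that $r_A\prec\lambda_B$ and $r_{L\setminus A}\prec\lambda_{L\setminus B}$.
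\end{defi}

By the Schur--Horn theorem applied to the blocks, $\Gc$ has a critical point if and only if $(\lambda,r)$ splits.

\begin{defi}\label{def:graph}
Let $R\in\Gc$ and $\sigma_R=\{A_1,\ldots,A_\ell\}$. Let $\Lambda_i$ be the multiset of eigenvalues of the block of $R$ on $A_i$. If $i\ne j$ and $A_i,A_j$ lie in the same member of $\sigma_0$, put
\[
a_{ij}=\beta\cdot\#\{(\nu,\nu')\in\Lambda_i\times\Lambda_j\mid\nu>\nu'\};
\]
otherwise put $a_{ij}=0$. The directed graph $\Gamma_R$ has vertices $1,\ldots,\ell$ and arcs $\Ac=\{(i,j)\mid a_{ij}>0\}$. For $x\in V_R=\bigoplus_{(i,j)\in\Ac}\Reals^{a_{ij}}$ set
\[
q_i(x)=\sum_j\|x_{ji}\|^2-\sum_j\|x_{ij}\|^2,
\]
and let $C_R=\{x\in V_R\mid q_1(x)=\cdots=q_\ell(x)=0\}$.
\end{defi}

\begin{lemma}\label{lem:strong}
For each $L\in\sigma_0$, the vertices $i$ with $A_i\subseteq L$ span a strongly connected subgraph of $\Gamma_R$.
\end{lemma}
\begin{proof}
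Otherwise some proper, nonempty subset $A\subset L$ is a union of blocks and receives no arc from $L\setminus A$. Then the eigenvalues of $R$ on $A$ are the $|A|$ largest entries of $\lambda_L$, and their sum is $\sum_{i\in A}r_i$. Since $r$ is nonincreasing, this forces equality in~\eqref{eq:maj} after the first $|A|$ elements of $L$, contrary to the definition of $\sigma_0$.
\end{proof}

\section{Local structure}\label{sec:normal}

We begin with a computation. Let $R$ be self--adjoint, with an orthonormal basis of eigenvectors $v_p$ and corresponding eigenvalues $\nu_p$. Let $Q$ project onto the span of $(v_p)_{p\in A}$. For skew--adjoint $X$ with entries $X_{pq}$ in this basis, expanding the exponentials gives
\begin{equation}\label{eq:hess}
\Tr(Qe^XRe^{-X})=\Tr(QR)+\sum_{p\in A,\,q\notin A}(\nu_q-\nu_p)|X_{pq}|^2+O(\|X\|^3).
\end{equation}

\begin{thm}\label{thm:normal}
Let $R\in\Gc$. For some $e\ge0$ there are real analytic coordinates $(u,v,x)\in\Reals^{k-\ell}\times\Reals^e\times V_R$ on a neighborhood of $R$ in $M$, centered at $R$, such that
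\begin{enumerate}
\item $\Gc$ is given by $u=0$, $x\in C_R$;
\item if $R'$ has coordinates $(u,v,x)$, then $\sigma_{R'}$ is obtained from $\sigma_R$ by merging $A_i$ with $A_j$ whenever $x_{ij}\ne0$.
\end{enumerate}
Consequently, near a frame above $R$, the space $\Fc$ is analytically isomorphic to $\Reals^{e+\dim K}\times C_R$ near the origin.
\end{thm}
\begin{proof}
Take first $\Eb=\Cpx$. Among the skew--adjoint matrices that are block diagonal for $\sigma_0$, let $\mathfrak m$ be the orthocomplement of those commuting with $R$. Then $\psi_0(X)=e^XRe^{-X}$, for small $X\in\mathfrak m$, parametrizes a neighborhood of $R$ in $M$. It is equivariant for the torus generated by the $e^{itQ_{A_j}}$, acting by conjugation.

The manifold $M$ has the invariant symplectic form whose value on $[X,R']$ and $[Y,R']$ is $i\Tr(R'[X,Y])$. Up to sign, $R'\mapsto\Tr(Q_{A_j}R')$ is a Hamiltonian for conjugation by $e^{itQ_{A_j}}$. Let $\omega$ be the pullback of this form by $\psi_0$, and let $\omega_0$ be the constant form agreeing with $\omega$ at $0$.

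We apply Moser's argument. The radial homotopy formula gives an invariant analytic $1$--form $\eta$, vanishing to second order at $0$, with $d\eta=\omega-\omega_0$. Define vector fields $Z_t$ near $0$ by
\[
\iota_{Z_t}(\omega_0+t(\omega-\omega_0))=-\eta,\qquad(0\le t\le1).
\]
Their time--one flow $h$ is analytic, equivariant and tangent to the identity at $0$, and $h^*\omega=\omega_0$. In the parametrization $\psi=\psi_0\circ h$, the torus acts linearly and the symplectic form is constant. Hence $\Tr(Q_{A_j}\psi(X))$ is a polynomial of degree at most two. As $h$ is tangent to the identity, this polynomial is the right side of~\eqref{eq:hess}, with $A=A_j$ and without the error term.

If $R$ is real, then complex conjugation preserves $\mathfrak m$, commutes with $\psi_0$, and changes the signs of $\omega$, $\omega_0$ and $\eta$. So it preserves $Z_t$ and commutes with $\psi$. Restricting $\psi$ to real $X$, we obtain a parametrization for $\Eb=\Reals$ with the same quadratic property. It is equivariant for the reflections $I-2Q_{A_j}$.

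Over either field, choose the eigenvectors so that $(v_p)_{p\in A_i}$ spans the range of $Q_{A_i}$. Linear coordinates on $\mathfrak m$ are given by $\sqrt{\nu_p-\nu_q}\,X_{pq}$, where $\nu_p>\nu_q$ and $p,q$ lie in one member of $\sigma_0$. For $i\ne j$, let $x_{ij}$ collect those with $p\in A_i$ and $q\in A_j$. We have shown that
\[
\sum_{p\in A_i}\big(\mu_p(\psi(X))-r_p\big)=q_i(x).
\]
Let $u$ be the list of the functions $\mu_p-r_p$, with one index omitted from each $A_i$. By Lemma~\ref{lem:reg}, its differential at $0$ is surjective. This differential vanishes on $V_R$, since $[X,R]$ has zero diagonal when $X$ has zero diagonal blocks. Thus $(u,x)$ can be completed to a coordinate system $(u,v,x)$, and (i) follows.

Nonzero entries of $R$ remain nonzero nearby, so each member of $\sigma_{R'}$ is a union of members of $\sigma_R$. For such a union $A$, equivariance shows that $\psi(X)$ commutes with $I-2Q_A$ exactly when $X$ does. This gives (ii). The last assertion follows from the local triviality of $\pi$.
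\end{proof}

By the {\em strata} of $\Gc$ we mean the connected components of the sets $\{R\in\Gc\mid\sigma_R=\sigma\}$. The strata of $\Fc$ are the components of their preimages.

\begin{cor}\label{cor:dense}
The strata of $\Gc$ and of $\Fc$ are analytic manifolds satisfying Whitney's condition {\rm(b)}, and the regular points are dense.
\end{cor}
\begin{proof}
It suffices to treat $\Gc$. Near $R$, the stratum of $R$ is $\Reals^e\times\{0\}$, and every other stratum is invariant under translations of $v$ and positive dilations of $x$. So the secant from $(v,0)$ to $(v',x)$ is tangent to the stratum of $(v',x)$, which gives condition~(b).

By Lemma~\ref{lem:strong}, every arc lies on a directed cycle. Summing the indicator functions of all directed cycles, we get positive weights on the arcs with inflow equal to outflow at each vertex. Hence $C_R$ contains arbitrarily small $x$ with $x_{ij}\ne0$ for every arc. These are regular points, by Theorem~\ref{thm:normal}(ii) and Lemma~\ref{lem:strong}.
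\end{proof}

\section{Local cohomology}\label{sec:loc}

In this section coefficients are in $\Ints$, and $H^*_c$ is cohomology with compact supports. Given $R\in\Gc$, let
\[
\Theta=\{(t_j-t_i)_{(i,j)\in\Ac}\mid t\in\Reals^\ell\}\subseteq\Reals^\Ac.
\]
By Lemma~\ref{lem:strong}, this subspace has dimension $w=\ell-|\sigma_0|$. It is the disjoint union of the convex sets
\[
\Theta_J=\{\theta\in\Theta\mid\theta_\gamma>0\text{ for }\gamma\in J,\ \theta_\gamma\le0\text{ for }\gamma\notin J\},\qquad(J\subseteq\Ac).
\]
Put $a(J)=\sum_{\gamma\in J}a_\gamma$.

\begin{thm}\label{thm:loc}
For every $R\in\Gc$ and every integer $j$,
\[
H^{N-j}(\Gc,\Gc\setminus\{R\})\cong\bigoplus_{J\subseteq\Ac}H_c^{a(J)-j}(\Theta_J).
\]
The same holds for $\Fc$ at a frame above $R$, with $N+\dim K$ in place of $N$.
\end{thm}
\begin{proof}
If $\theta$ comes from $t\in\Reals^\ell$, then $\sum_\gamma\theta_\gamma\|x_\gamma\|^2=\sum_it_iq_i(x)$. Consider the closed subsets $Z'\subseteq Z$ of $V_R\times\Theta$ defined by
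\begin{align*}
Z&=\{(x,\theta)\mid\textstyle\sum_\gamma\theta_\gamma\|x_\gamma\|^2\le0\},\\
Z'&=\{(x,\theta)\mid x_\gamma=0\text{ whenever }\theta_\gamma>0\}.
\end{align*}
We use base change and the K\"unneth formula for direct images with proper supports~\cite[Chapter II]{KS}.

The fiber of $Z$ over $x\in C_R$ is $\Theta$. Over any other $x$ it is a closed half--space, for which $H^*_c=0$. Hence $H_c^{m+w}(Z)\cong H^m_c(C_R)$. Over a fixed $\theta$, shrinking the $x_\gamma$ with $\theta_\gamma>0$ to zero is a proper deformation retraction of the fiber of $Z$ onto that of $Z'$. Hence $H^*_c(Z)\cong H^*_c(Z')$.

For $a\ge1$, let $Y_a=\{(x,t)\in\Reals^a\times\Reals\mid x=0\text{ or }t\le0\}$ and let $p:Y_a\to\Reals$ be the projection. The open subset $\{0\}\times(0,\infty)$ and its complement give a distinguished triangle
\[
\Ints_{(0,\infty)}\to\mathrm Rp_!\Ints_{Y_a}\to\Ints_{(-\infty,0]}[-a]\to.
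\]
Let $Y'\subset Y_a$ be the closed subset where $x$ lies on a fixed closed ray from the origin. A closed ray has $H_c^*=0$, so the first arrow followed by restriction to $Y'$ is an isomorphism. Therefore
\[
\mathrm Rp_!\Ints_{Y_a}\cong\Ints_{(0,\infty)}\oplus\Ints_{(-\infty,0]}[-a].
\]
Now $Z'$ is the part of $\prod_\gamma Y_{a_\gamma}$ lying over $\Theta\subseteq\Reals^\Ac$. Taking the external product of these splittings and restricting to $\Theta$, we get
\[
H^m_c(C_R)\cong H_c^{m+w}(Z')\cong\bigoplus_{J\subseteq\Ac}H_c^{m+w-a(\Ac\setminus J)}(\Theta_J).
\]
The local cohomology of a closed cone at its vertex equals its cohomology with compact supports. So by Theorem~\ref{thm:normal}, the group we want is $H_c^{N-j-e}(C_R)$. Counting coordinates gives $N=e+a(\Ac)-w$, and the formula follows. For $\Fc$ there is an additional factor $\Reals^{\dim K}$.
\end{proof}

Let $b$ be the function on $\Gc$, or on $\Fc$, that gives the total rank of the local cohomology. It depends only on the topology of the space.

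\begin{thm}\label{thm:intrinsic}
The strata of $\Gc$, and those of $\Fc$, are exactly the connected components of the level sets of $b$. In particular, every homeomorphism permutes them. Moreover, $b=1$ at regular points and $b>1$ at critical points, so no critical point has a Euclidean neighborhood.
\end{thm}
\begin{proof}
Since $b(F)=b(F^*F)$ and $\pi$ is locally trivial, we need only argue in $\Gc$. Let $R'\in\Gc$ be close to $R$, with coordinates $(0,v,x)$. If $x=0$, then $b(R')=b(R)$. We claim that $b(R')<b(R)$ if $x\ne0$.

The eigenvalues of a block of $R'$ are drawn from the finite list $\lambda$. By continuity, they are the union of the $\Lambda_i$ for the blocks of $R$ that were merged to form it. So $\Gamma_{R'}$ results from $\Gamma_R$ by contracting the arcs with $x_\gamma\ne0$, deleting loops and identifying parallel arcs. Thus the space $\Theta$ for $R'$ is the proper subspace
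\[
\Theta'=\{\theta\in\Theta\mid\theta_\gamma=0\text{ whenever }x_\gamma\ne0\},
\]
and its nonempty pieces are the nonempty sets $\Theta_J\cap\Theta'$.

Suppose $\Theta_J$ meets $\Theta'$. Then $x_\gamma=0$ for $\gamma\in J$. For $\theta\in\Theta_J$, the sum $\sum_\gamma\theta_\gamma\|x_\gamma\|^2$ therefore has no positive term. It vanishes because $x\in C_R$, so $\theta\in\Theta'$. Hence every piece for $R'$ is an entire piece for $R$.

Now choose $J$ maximal with $\Theta_J\ne\emptyset$. Then $\Theta_J=\{\theta\in\Theta\mid\theta_\gamma>0\text{ for }\gamma\in J\}$ is open and convex. It is not contained in $\Theta'$, and it contributes $1$ to $b(R)$. By Theorem~\ref{thm:loc}, the claim is proved.

Thus each stratum is a connected, relatively open subset of a level set of $b$, which proves the first assertion. The last one follows from the claim and the density of regular points.
\end{proof}

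\section{Manifold structure}\label{sec:mfld}

In this section coefficients are in $\Ints_2$. A compact, connected polyhedron $X$ will be called a {\em Poincar\'e space} if, for some $m$, cap product with a class in $H_m(X)$ gives isomorphisms $H^j(X)\to H_{m-j}(X)$ for all $j$. This {\em fundamental class} is then the only nonzero element of $H_m(X)$. The property is invariant under homotopy equivalence, and closed, connected manifolds satisfy this duality.

\begin{prop}\label{prop:PD}
Let $M$ be a compact real algebraic set that is a smooth manifold, let $f:M\to\Reals^c$ be a polynomial map, and let $g$ be a smooth involution of $M$ with $\|f\circ g\|=\|f\|$. Suppose there are regular values $y$ of $f$, arbitrarily near $0$, such that $g$ maps $f^{-1}(y)$ to itself without fixed points. If a component $X$ of $f^{-1}(0)$ contains a fixed point $x_0$ of $g$ and a regular point $x_1$ of $f$, then $X$ is not a Poincar\'e space.
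\end{prop}
\begin{proof}
Suppose that it is, and put $N=\dim M-c$. For small $\eps>0$, the inclusion of $f^{-1}(0)$ in $\{\|f\|<\eps\}$ is a homotopy equivalence~\cite{Du}. Let $U$ be the component of the latter set containing $X$. Then $U\cap f^{-1}(0)=X$, the inclusion $X\subseteq U$ is a homotopy equivalence, and $g(U)=U$.

We take $\eps$ so small that $f$ has a smooth section through $x_1$ over the open $\eps$--ball. Its image $\Sigma$ is a submanifold of codimension $N$, closed in $U$, and $\Sigma\cap X=\{x_1\}$. Choose $y$ as in the statement with $\|y\|<\eps$, and let $Y=U\cap f^{-1}(y)$. This is a closed $N$--manifold that meets $\Sigma$ transversally in one point.

Let $\tau\in H^N(U)$ be the image of the Thom class of $\Sigma$. Then $\langle\tau,[Y]\rangle=1$, so $\tau$ is nonzero, and so is $[Y]\in H_N(U)$. The restriction of $\tau$ to $X$ comes from $H^N(X,X\setminus\{x_1\})$. Since $X$ is an $N$--manifold near $x_1$, this restriction is annihilated by every class of positive degree. In a Poincar\'e space, such a nonzero class must have top degree. Therefore $[Y]$ is the fundamental class, and
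\begin{equation}\label{eq:cap}
\frown[Y]:H^j(U)\to H_{N-j}(U)\quad\text{is bijective for all }j.
\end{equation}

Take $m>N$. Let $\widehat Y\subseteq\widehat U$ be the quotients of $Y\times S^m\subseteq U\times S^m$ by $(x,z)\mapsto(gx,-z)$. They form a pair of bundles over $\Reals P^m$, and $\widehat Y$ is a closed manifold. For $B\subseteq\Reals P^m$, a subscript $B$ will denote the part over $B$. If $B$ is open, then restriction, Poincar\'e duality in $\widehat Y_B$ and inclusion give a map
\[
\varinjlim_{C}H^j(\widehat U_B,\widehat U_{B\setminus C})\to H^j_c(\widehat Y_B)\to H_{N+m-j}(\widehat Y_B)\to H_{N+m-j}(\widehat U_B),
\]
where $C$ runs over the compact subsets of $B$. If $B\cong\Reals^m$, it is bijective by~\eqref{eq:cap} and the K\"unneth formula. These maps commute with Mayer--Vietoris sequences; for the middle arrow this is~\cite[Lemma 3.36]{Ha}, and for the other two it is naturality. By the five lemma and induction over a finite good cover, the map is bijective for $B=\Reals P^m$. In particular, $H^*(\widehat U)\to H^*(\widehat Y)$ is injective.

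Let $t$ be the pullback of the generator of $H^1(\Reals P^m)$. The fixed point $x_0$ gives a section of $\widehat U\to\Reals P^m$, so $t^m\ne0$ on $\widehat U$. On $\widehat Y$, the class $t$ classifies the double cover $Y\times S^m\to\widehat Y$. As $g$ acts freely on $Y$, this cover is pulled back from the $N$--manifold $Y/g$. Hence $t^m=0$ on $\widehat Y$, contradicting injectivity.
\end{proof}

\begin{thm}\label{thm:mfld}
Let $\Eb=\Reals$ or $\Eb=\Cpx$, and let $S$ and $r$ be arbitrary with $r\prec\lambda$. For a connected component $X$ of $\Fc$ or of $\Gc$, the following are equivalent:
\begin{enumerate}
\item $X$ contains no critical point;
\item $X$ is a real analytic submanifold of the space of matrices;
\item $X$ is a topological manifold;
\item $X$ is homotopy equivalent to a closed manifold;
\item $X$ is a Poincar\'e space.
\end{enumerate}
Thus $\Fc$ and $\Gc$ are real analytic manifolds if $(\lambda,r)$ does not split, and neither is homotopy equivalent to a closed manifold if $(\lambda,r)$ splits.
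\end{thm}
\begin{proof}
Lemma~\ref{lem:reg} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(v) are clear.

Suppose a component $X$ of $\Gc$ contains a critical point $R$. It also contains a regular point, by Corollary~\ref{cor:dense}. Choose $A\in\sigma_R\setminus\sigma_0$, put $D=I-2Q_A$, and let $g(R')=DR'D$. This involution of $M$ fixes $R$ and preserves $\mu$.

If $R'\in M$ and $A'\in\sigma_{R'}\setminus\sigma_0$, then $\sum_{i\in A'}\mu_i(R')$ is a subsum of $\lambda$. This confines $\mu(R')$ to a finite union of hyperplanes in $\Pi$. Any $r'\in\Pi$ off these hyperplanes is a regular value, and $g$ has no fixed point in $\mu^{-1}(r')$. Proposition~\ref{prop:PD}, with $f=\mu-r$, shows that (v) fails.

If $X$ is a component of $\Fc$ containing a critical frame $F$, define $D$ from $R=F^*F$ as before. Then $F$ and $FD$ lie in the same fiber of $\pi$, so $WF=FD$ for some $W\in K$. Since $W^2F=F$, we have $W^2=I$. The involution $F'\mapsto WF'D$ of $\pi^{-1}(M)$ fixes $F$ and covers $g$. Now apply Proposition~\ref{prop:PD} with $f=\mu\circ\pi-r$.
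\end{proof}

\section{The spaces $\Fc^\Eb_{k,n}$ and $\Gc^\Eb_{k,n}$}\label{sec:stf}

Let $k>n$, $S=\frac knI$ and $r=(1,\ldots,1)$. Then $\sigma_0$ has one member, so the critical frames are the orthodecomposable ones. Put
\[
d=\gcd(k,n),\qquad k'=k/d,\qquad n'=n/d,\qquad c=\beta n'(k'-n').
\]
By~\cite[Theorem 4.6]{DS}, the blocks of a Gram matrix have sizes $m_ik'$ and ranks $m_in'$, where $(m_1,\ldots,m_\ell)$ is a partition of the integer $d$, and every partition of $d$ occurs. We call this unordered partition the {\em type} of the matrix, or of a frame above it. Theorem~\ref{thm:mfld} now reads as follows.

\begin{cor}\label{cor:gcd}
Each of $\Fc^\Eb_{k,n}$ and $\Gc^\Eb_{k,n}$ is homotopy equivalent to a closed manifold if and only if $\gcd(k,n)=1$.
\end{cor}

For a partition $\rho=\{B_1,\ldots,B_p\}$ of the set $\{1,\ldots,\ell\}$, let
\[
\kappa(\rho)=c\sum_{i<j}m(B_i)m(B_j)-p+1,\qquad\text{where }m(B)=\sum_{i\in B}m_i.
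\]

\begin{prop}\label{prop:poly}
Let $X$ be $\Fc^\Eb_{k,n}$ or $\Gc^\Eb_{k,n}$, and let $z\in X$ have type $(m_1,\ldots,m_\ell)$. Then $a_{ij}=c\,m_im_j$ for all $i\ne j$. The integral local cohomology at $z$ is free, and
\begin{equation}\label{eq:poly}
\sum_j\rk H^{\dim X-j}(X,X\setminus\{z\})\,t^j=\sum_\rho|\rho|!\;t^{\kappa(\rho)}.
\end{equation}
So $b(z)$ is the number $1,3,13,75,\ldots$ of ordered partitions of an $\ell$--element set.
\end{prop}
\begin{proof}
The $i$th block has the eigenvalue $k/n$ with multiplicity $m_in'$, and $0$ with multiplicity $m_i(k'-n')$. This gives $a_{ij}$. Every ordered pair of distinct vertices is thus an arc. So a nonempty $\Theta_J$ is specified by an ordered partition $(B_1,\ldots,B_p)$: it comes from the vectors in $\Reals^\ell$ that are constant on each $B_i$ and strictly increase from each block to the next. This set is an open cell of dimension $p-1$, and $a(J)=c\sum_{i<j}m(B_i)m(B_j)$. Apply Theorem~\ref{thm:loc}.
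\end{proof}

\begin{thm}\label{thm:classify}
Let $X$ be $\Fc^\Eb_{k,n}$ or $\Gc^\Eb_{k,n}$. For $z,z'\in X$, the following are equivalent:
\begin{enumerate}
\item $z$ and $z'$ have the same type;
\item the germs of $X$ at $z$ and $z'$ are real analytically isomorphic;
\item some homeomorphism of $X$ takes $z$ to $z'$;
\item the local cohomology groups at $z$ and $z'$ are isomorphic in each degree.
\end{enumerate}
Hence the orbits of the homeomorphism group of $X$ correspond bijectively to the partitions of $\gcd(k,n)$.
\end{thm}
\begin{proof}
Theorem~\ref{thm:normal} gives (i)$\Rightarrow$(ii), and each of (ii) and (iii) implies (iv).

Assume (i). In the coordinates of Theorem~\ref{thm:normal}, flows of compactly supported vector fields parallel to the Euclidean factor move a point to all nearby points of its stratum. So each stratum lies in one orbit of the homeomorphism group. To prove (iii), we show that signed permutations of the vectors, together with $\Oc^\Eb_n$, act transitively on the strata of a given type.

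After a permutation, $z$ and $z'$ have the same blocks. Treating each block separately, we are reduced to the components of the regular part of $\Gc^\Eb_{k,n}$. By~\cite[\S6]{CMS}, this part is connected unless $\Eb=\Reals$ and either $n\in\{1,k-1\}$ or $(k,n)=(4,2)$. In the first case, sign changes act transitively on the whole space~\cite[\S3]{DS}. In the second, a frame is a union of two orthonormal bases~\cite[\S5]{DS}. Identifying $\Reals^2$ with $\Cpx$, our symmetries bring a regular frame into the connected family $(1,i,e^{i\phi},ie^{i\phi})$, $0<\phi<\pi/2$. This proves (iii).

Finally, assume (iv) and suppose that the types differ. They have the same number $\ell$ of parts, since $b(z)=b(z')$. Therefore $d\ge4$. Let $h$ be the least integer whose multiplicities in the two types differ, and call an index $i$ {\em large} if $m_i\ge h$. The two types have the same parts below $h$, and so their large parts are equal in number and in sum. It follows that each type has at least two large parts, that $2h\le d$, and that neither type is $(h,h)$.

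The partitions $\rho$ that keep all large indices in one block make the same contribution to~\eqref{eq:poly} for both types. Let $\rho$ be any other partition, and let $B,B'$ be two of its blocks containing large indices. Merging two blocks $B_i,B_j$ lowers $\kappa$ by $c\,m(B_i)m(B_j)-1\ge0$. Merging every other block into $B$ or $B'$ leaves two blocks of weight at least $h$, so
\[
\kappa(\rho)\ge\kappa_0=c\,h(d-h)-1.
\]
If $|\rho|\ge4$, the inequality is strict: merge two blocks successively into $B$, and the second merger lowers $\kappa$. If $|\rho|=3$, it is again strict, because $d\ge4$ and so one of the two possible mergers lowers $\kappa$. If $|\rho|=2$, equality means that one block is a single index $i$ with $m_i=h$. Hence these other partitions contribute twice the multiplicity of $h$ to the coefficient of $t^{\kappa_0}$. The two polynomials~\eqref{eq:poly} are therefore different, contradicting (iv).
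\end{proof}

\begin{example}
In $\Gc^\Reals_{4,2}$, the cone at a point of type $(1,1)$ is $x_{12}^2=x_{21}^2$ in $\Reals^2$, and the polynomial~\eqref{eq:poly} is $3$. These points are the four--valent vertices of the graph found in~\cite[\S5]{DS}. In the four--dimensional space $\Gc^\Reals_{6,3}$, the types $(3)$, $(2,1)$ and $(1,1,1)$ give the polynomials $1$, $1+2t$ and $1+12t$.
\end{example}

\section{Operator--valued frames}\label{sec:ovf}

By a {\em tuple} we mean a list $T=(T_1,\ldots,T_k)$ of self--adjoint operators on a nonzero, finite dimensional Hilbert space $V$ over $\Eb$. Put $S=\sum_iT_i$. An operator--valued frame $(A_i)$ gives the tuple $(A_i^*A_i)$, whose sum is its frame operator. For a fusion frame, the $T_i$ are positive multiples of projections.

Let $M(T)$ be the product of the unitary orbits of the $T_i$, and let
\[
f(T')=T'_1+\cdots+T'_k-S,\qquad(T'\in M(T)).
\]
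This map takes values in the traceless self--adjoint operators. Let $X(T)$, or $X^\Eb(T)$, be the component of $f^{-1}(0)$ containing $T$, and let $K$ be the group of unitaries commuting with $S$.

A tuple is {\em irreducible} if it has no proper, nonzero invariant subspace. As in Lemma~\ref{lem:reg}, a self--adjoint operator is orthogonal to the range of $Df_{T'}$ if and only if it commutes with all $T'_i$. So the regular points of $f$ are the irreducible tuples. Equivalence of tuples means simultaneous unitary equivalence. An irreducible tuple $T$ is {\em rigid} if all members of $X(T)$ are equivalent.

We will use the theorem of Bredon~\cite{Br} and Chang and Skjelbred~\cite{CS}: if a semialgebraic involution acts on a semialgebraic Poincar\'e space, then each component of its fixed set is a Poincar\'e space. We also note that the factors of a product Poincar\'e space are Poincar\'e spaces. Indeed, duality says that the annihilator in $H^*(X;\Ints_2)$ of the classes of positive degree has dimension one, and this dimension is multiplicative.

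\begin{lemma}\label{lem:inherit}
Suppose $X(T)$ is a Poincar\'e space. Then
\begin{enumerate}
\item $X(T|_W)$ is a Poincar\'e space for each nonzero invariant subspace $W$;
\item if one member of $X(T)$ is irreducible, then all are.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ be a proper, nonzero invariant subspace of $T$, and let $g$ be conjugation by the reflection in $W$. This reflection commutes with $S$, so $g$ preserves $X(T)$ and the Hilbert--Schmidt norm of $f$. On the fixed set of $g$, the spectra of the restrictions to $W$ are locally constant. So the component of $T$ in the fixed set of $g$ on $X(T)$ is $X(T|_W)\times X(T|_{W^\perp})$. This proves (i).

For (ii), we may take $T$ to be a reducible member, and must show that no member is irreducible. Choose an orthonormal basis diagonalizing $S$ and the reflection. If a tuple in $M(T)$ has an invariant subspace, then the trace of its sum on that subspace belongs to a fixed finite set. For diagonal traceless $y$ off finitely many hyperplanes, no proper, nonempty subsum of the eigenvalues of $S+y$ lies in this set. Then $f^{-1}(y)$ is $g$--invariant and consists of irreducible tuples, so $y$ is a regular value and $g$ has no fixed point above it. Apply Proposition~\ref{prop:PD}.
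\end{proof}

When $\Eb=\Cpx$, the sum is a momentum map for the unitary group on $M(T)$. We need three standard facts about its fiber $f^{-1}(0)$. First, it is connected~\cite{Ki}; see also~\cite{NS2}. Second, if $S$ is a real matrix, then the fiber contains a real tuple, since the possible spectra of sums are the same over $\Reals$ and $\Cpx$~\cite{Fu}, \cite{OS}. Third, by symplectic reduction, the equivalence classes of its irreducible members form a symplectic manifold. If $S$ is real, complex conjugation acts on this manifold and reverses the sign of the form.

\begin{lemma}\label{lem:rigid}
If $T$ is irreducible and $X(T\oplus T)$ is a Poincar\'e space, then $T$ is rigid.
\end{lemma}
\begin{proof}
We first prove the following assertion.

\smallskip
\noindent$(*)$ {\em If a real tuple $T$ is irreducible over $\Cpx$ and $X^\Reals(T\oplus T)$ is a Poincar\'e space, then $T$ is rigid over $\Cpx$.}
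\smallskip

Suppose it is not rigid. Its compact $K$--orbit is then not open in $X^\Cpx(T)$, so the symplectic manifold just described has positive dimension at the class of $T$. Conjugation cannot be the identity near this class. Hence some irreducible $T'\in X^\Cpx(T)$ is inequivalent to $\overline{T'}$. Forgetting the complex structure maps $X^\Cpx(T)$ into $X^\Reals(T\oplus T)$. The image of $T'$ is irreducible over $\Reals$, because its complexification $T'\oplus\overline{T'}$ has just two proper, nonzero invariant subspaces, and conjugation interchanges them. This contradicts Lemma~\ref{lem:inherit}(ii), and proves $(*)$.

Now let $T$ be as in the statement. By Lemma~\ref{lem:inherit}, every $T'\in X(T)$ is irreducible. Also $X(T'\oplus T')=X(T\oplus T)$, so we may replace $T$ by any such $T'$.

\noindent{\bf Case I:} $\Eb=\Cpx$. Diagonalize $S$ and take $T$ real. Then $X^\Reals(T\oplus T)$ is a component of the fixed set of conjugation on $X^\Cpx(T\oplus T)$. So it is a Poincar\'e space, and $(*)$ applies.

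\noindent{\bf Case II:} $\Eb=\Reals$, and some member of $X(T)$ commutes only with scalars. That member is irreducible over $\Cpx$. By $(*)$, all members of $X(T)$ are equivalent over $\Cpx$, and hence over $\Reals$.

\noindent{\bf Case III:} $\Eb=\Reals$, and there is no such member. The commutant of any $T'\in X(T)$ has only scalar self--adjoint elements, so it contains a skew--adjoint $J$ with $J^2=-I$. Using $J$ as a complex structure makes $T'$ an irreducible complex tuple $T'_J$. The space $X^\Cpx(T'_J\oplus T'_J)$ is a component of the fixed set of conjugation by $J\oplus J$, which is an involution of $X(T\oplus T)$. By Case~I, $T'_J$ is rigid. The spectra of its entries and of their sum do not depend on $T'$ or $J$. Since complex fibers are connected, all the tuples $T'_J$ are equivalent. Hence so are all the $T'$.
\end{proof}

\begin{thm}\label{thm:ovf}
Let $X$ be a connected component of the space of real or complex tuples with prescribed spectra and prescribed sum. The following are equivalent:
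\begin{enumerate}
\item all members of $X$ have the same number of irreducible summands, and any summand occurring more than once in a member of $X$ is rigid;
\item $X$ is a real analytic submanifold;
\item $X$ is a topological manifold;
\item $X$ is homotopy equivalent to a closed manifold;
\item $X$ is a Poincar\'e space.
\end{enumerate}
\end{thm}
\begin{proof}
We must prove (v)$\Rightarrow$(i)$\Rightarrow$(ii). Both implications use the following construction.

Let $T^{(m)}\to T$ in $X$, and decompose each $T^{(m)}$ orthogonally into irreducibles, with projections $Q_j^{(m)}$. Passing to a subsequence, we may assume that the number of summands is constant and that $Q^{(m)}_j\to Q_j$. The ranges $W_j$ of the $Q_j$ are $T$--invariant. All these projections commute with $S$. For large $m$, let $u_m$ be the unitary part in the polar decomposition of $\sum_jQ_j^{(m)}Q_j$. Then $u_m\in K$, $u_m\to I$ and $u_mQ_j=Q^{(m)}_ju_m$. So
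\begin{equation}\label{eq:blocks}
u_m^*T^{(m)}u_m=\bigoplus_jT^{(m,j)},
\end{equation}
where $T^{(m,j)}$ is irreducible, has sum $S|_{W_j}$, and tends to $T|_{W_j}$. Its spectra are drawn from fixed finite lists, so they eventually equal those of $T|_{W_j}$. Components of an algebraic set are open in it, and therefore $T^{(m,j)}\in X(T|_{W_j})$ for large $m$.

Assume (v). By Lemma~\ref{lem:inherit}, each $T|_{W_j}$ is irreducible. So the number of summands is continuous, hence constant, on $X$. The statement about repeated summands follows from Lemmas~\ref{lem:inherit}(i) and~\ref{lem:rigid}.

Assume (i), and fix $T\in X$. Let $V=\bigoplus_sU_s$ be its isotypic decomposition, and let $K_s$ be the group of unitaries of $U_s$ commuting with $S|_{U_s}$. If $T|_{U_s}$ is irreducible, let $X_s$ be a small neighborhood of it in $X(T|_{U_s})$. Otherwise let $X_s$ be its $K_s$--orbit. In both cases $X_s$ is an analytic submanifold. Let $\mathfrak p$ be the space of skew--adjoint operators that commute with $S$ and have zero diagonal blocks. Define
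\[
\Phi:\mathfrak p\times\prod_sX_s\to f^{-1}(0),\qquad\Phi(\xi,(T^s))=e^\xi\Big(\bigoplus_sT^s\Big)e^{-\xi}.
\]
This analytic map is an immersion at the base point $(0,(T|_{U_s}))$. Indeed, the off--diagonal part of its differential is $\xi\mapsto([\xi,T_i])_i$, and there are no nonzero intertwiners between distinct isotypic components.

It remains to see that $\Phi$ takes neighborhoods of the base point to neighborhoods of $T$. Let $T^{(m)}\to T$ in $X$, and pass to a subsequence as above. Since the number of summands is constant, each $T|_{W_j}$ is irreducible, so each $U_s$ is a sum of some of the $W_j$. By rigidity of the repeated summands, the restriction of~\eqref{eq:blocks} to $U_s$ lies in $X_s$ for large $m$. Write $u_m=e^{\xi_m}v_m$ with $\xi_m\to0$ in $\mathfrak p$ and $v_m\to I$ in $\prod_sK_s$. Conjugation by $v_m$ keeps these restrictions in $X_s$ for large $m$. So the $T^{(m)}$ are images under $\Phi$ of points tending to the base point, and (ii) follows.
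\end{proof}

\section{Tight fusion frames}\label{sec:tff}

Let $\Tc^\Eb_{k,m,n}$ be the space of tuples of $k$ projections of rank $m\ge1$ on $\Eb^n$ whose sum is $\alpha I$, where $\alpha=km/n$. Put
\[
\Delta=km(n-m)-n^2.
\]
This invariant appears in the work of Fickus, Mayo and Watson~\cite{FMW}. If $P$ and $P'$ are tuples of projections, of any ranks, on spaces $W$ and $W'$, each with sum $\alpha I$, set
\begin{align*}
\chi(P,P')&=\dim W\dim W'-\sum_i\rk P_i\,(\dim W'-\rk P'_i)\\
&=(1-\alpha)\dim W\dim W'+\sum_i\rk P_i\,\rk P'_i.
\end{align*}
This is the Euler form of a star--shaped quiver. The second expression shows that it is symmetric here, and additive over direct sums.

\begin{lemma}\label{lem:chi}
If $X(P\oplus P')$ is a Poincar\'e space, then $\chi(P,P')\ge0$.
\end{lemma}
\begin{proof}
By additivity and Lemma~\ref{lem:inherit}(i), we may take $P$ and $P'$ irreducible.

Suppose they are equivalent. Then $P$ is rigid by Lemma~\ref{lem:rigid}, so the regular fiber $X(P)$ lies in one unitary orbit. The dimensions of the unitary group of $W$ and of the traceless self--adjoint operators add up to $\beta(\dim W)^2-1$. Hence $\dim M(P)<\beta(\dim W)^2$, which says $\chi(P,P)>0$.

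Suppose they are inequivalent and $\chi(P,P')<0$. The self--adjoint commutant of $P\oplus P'$ is spanned by $I$ and the projection $Q$ onto $W$. Write $f=(f_0,h)$, where $h=\Tr(Qf)$ and $f_0$ is the component orthogonal to $I$ and $Q$. At $P\oplus P'$, the map $f_0$ is a submersion and $h$ is critical. So $f_0^{-1}(0)$ is locally a manifold with tangent space $\ker Df$.

Consider the tangent vectors that turn the range of each $P_i$ towards the kernel of $P'_i$. They form a space of real dimension $\beta\sum_i\rk P_i\,(\dim W'-\rk P'_i)$. By~\eqref{eq:hess}, the Hessian of $h$ is negative definite there. The differential $Df$ maps this space into the off--diagonal self--adjoint operators, which have dimension $\beta\dim W\dim W'$. Since $\chi(P,P')<0$, the space contains a nonzero vector of $\ker Df$. Interchanging $P$ and $P'$ gives a vector of $\ker Df$ on which the Hessian is positive.

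Thus $h$ has an indefinite Hessian on $f_0^{-1}(0)$. Choose a null vector $v$ of this Hessian outside its radical. In local coordinates, apply the implicit function theorem to $t^{-2}h(tv')$ near $t=0$, $v'=v$. This gives regular zeros of $h$ on $f_0^{-1}(0)$ arbitrarily near $P\oplus P'$. They are regular points of $f$, hence irreducible members of $X(P\oplus P')$, contrary to Lemma~\ref{lem:inherit}(ii).
\end{proof}

\begin{thm}\label{thm:tff}
Suppose $\Tc^\Eb_{k,m,n}$ is nonempty. If $\gcd(km,n)=1$ or $km(n-m)<n^2$, then it is a real analytic manifold. In every other case it is not homotopy equivalent to a closed manifold.
\end{thm}
\begin{proof}
On an invariant subspace $W$, the trace $\alpha\dim W$ is an integer. So if $\gcd(km,n)=1$, all members are irreducible and the space is a manifold.

We use the Naimark and spatial complements of~\cite{CFMWZ}; see also~\cite[\S2]{FMW}. A nonempty space has $m\le n\le km$. If $n<km$, the Naimark complement replaces $n$ by $km-n$. If $m<n$, the spatial complement $P_i\mapsto I-P_i$ replaces $m$ by $n-m$. Both give bijections of equivalence classes, and both preserve $\Delta$ and $\gcd(km,n)$. They also preserve reducibility. For the Naimark complement this is because, with suitable orthonormal bases of the subspaces, it replaces a block diagonal Gram matrix $G$ by a multiple of $\alpha I-G$.

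Applying these operations as long as they decrease $m+n$, we arrive either at $n\in\{m,km\}$ or at
\begin{equation}\label{eq:fund}
2\le\alpha\le k/2.
\end{equation}
In the former case $\Delta<0$ and there is just one equivalence class. In the latter case $\Delta\ge0$. So if $\Delta<0$, the space is a single unitary orbit, hence a manifold.

Now let $\Delta\ge0$ and $\gcd(km,n)>1$. Suppose $P\in\Tc^\Eb_{k,m,n}$ has an invariant subspace $W$ of dimension $\tau n$, where $0<\tau<1$. Write $\rk(P_i|_W)=\tau m+\delta_i$. Then $\sum_i\delta_i=0$, and
\[
\chi(P|_W,P|_{W^\perp})=-\tau(1-\tau)\Delta-\sum_i\delta_i^2.
\]
By Lemma~\ref{lem:chi}, it suffices to find $P$ and $W$ making this negative.

If $\Delta=0$, write $n/m=a/b$ in lowest terms. Then $kb(a-b)=a^2$, which forces $n=2m$ and $k=4$. Take $P_1=P_2=I-P_3=I-P_4$ and let $W$ be the range of $P_1$. Then $\delta_1=m/2\ne0$.

If $\Delta>0$, any reducible member will do, and to find one we may assume~\eqref{eq:fund}. We use the spectral tetris construction of~\cite{CFMWZ}. Let $\xi_1,\ldots,\xi_n$ be the standard basis, and put $p_j=\lfloor j\alpha\rfloor$ and $\eps_j=j\alpha-p_j$ for $0\le j\le n$. Whenever $\eps_j>0$, let $f_{p_j+1}$ and $f_{p_j+2}$ be the two vectors
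\[
\sqrt{\eps_j/2}\;\xi_j\pm\sqrt{1-\eps_j/2}\;\xi_{j+1}.
\]
Let each remaining $f_t$ with $p_{j-1}<t\le p_j$ be $\xi_j$. Since $\alpha\ge2$, this defines $km$ unit vectors, and $\sum_tf_tf_t^*=\alpha I$.

The $j$th coordinate of $f_t$ can be nonzero only for $p_{j-1}<t\le p_j+2$. This is a run of at most $\lceil\alpha\rceil+2\le k$ indices. So vectors with distinct indices congruent modulo $k$ are orthogonal, and the operators $P_i=\sum_{t\equiv i}f_tf_t^*$ form a member of $\Tc^\Eb_{k,m,n}$. For $j=n/\gcd(km,n)<n$ we have $\eps_j=0$, so the span of $\xi_1,\ldots,\xi_j$ is a proper invariant subspace.
\end{proof}

\end{document}
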